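\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dc}{\operatorname{dc}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Half}{\operatorname{Half}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\supp}{\operatorname{supp}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\bits}{\{\pm1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bx}{\boldsymbol{x}}
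\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bchi}{\boldsymbol{\chi}}

\title{An Optimal Separation Between Distribution-Free SQ Learning\\ and Dimension Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the dimension complexity of a class of Boolean functions on $\bits^n$ can be when the class has a distribution-free statistical query learner with polynomially many queries of inverse polynomial tolerance. The answer is $(\frac12-\frac{1}{\poly(n)})2^n$. In particular, such a class can require almost half as many features as there are points in the cube. Our class needs $\Omega(2^n)$ features even to reach accuracy $0.51$ under the uniform distribution, and even if the features are random.

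We also give an explicit class with a polynomial time learner and dimension complexity $2^{(1-o(1))n}$, and we show that the largest dimension complexity compatible with deterministic learning from $Q$ queries of tolerance $\tau$ is $2^{\Theta(\min\{n,\,Q\log(1/\tau)\})}$. The main tool is a construction, based on extractors and Reed--Solomon codes, that makes an arbitrary family of $2^{\poly(n)}$ functions learnable by changing a small fraction of its labels.
\end{abstract}

\section{Introduction}
The \emph{dimension complexity} $\dc(\calC)$ of a class $\calC$ of Boolean functions on $\bits^n$ is the least $r$ for which there is a feature map $\Phi:\bits^n\to\R^r$ such that every $f\in\calC$ has the form
\[ f(x)=\sign\langle w,\Phi(x)\rangle \]
with $w\in\R^r$. It measures the cost of learning $\calC$ by a linear method, and it never exceeds $2^n$. Feldman, Kamath, and Srebro \cite{FKS} asked whether linear methods account for all distribution-free learning in the statistical query (SQ) model (see Section~\ref{sec:sq}). Specifically, does a learner with $Q$ queries of tolerance $\tau$ force $\dc(\calC)=O(Q/\tau^2)$?

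Patel \cite{Patel} showed that it does not, by giving an efficiently learnable class of DNFs with quasi-polynomial dimension complexity. Our main result determines how large the gap can be.

\begin{theorem}\label{thm:main}
For every constant $c>0$ and all large $n$, there is a class $\calC$ over $\bits^n$ that is efficiently learnable in the distribution-free SQ model and satisfies
\[ \dc(\calC)\ge\left(\tfrac12-n^{-c}\right)2^n. \]
Conversely, every efficiently learnable class satisfies $\dc(\calC)\le(\frac12-n^{-c})2^n$ for some constant $c$ and all large $n$.
\end{theorem}

The lower bound is robust. On average over our class, $r$ features predict the target under the uniform distribution with accuracy at most $\frac12+n^{-c}+O(\sqrt{r/2^n})$.

As in \cite{Patel}, efficiency refers to the number and tolerance of the queries. The class in Theorem~\ref{thm:main} is defined by a large random table, so its learner does not run in polynomial time. We can remove the table and keep the optimal exponent.

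\begin{theorem}\label{thm:explicit}
There is an explicit class $\calC$ of polynomial time computable functions over $\bits^n$ that a deterministic distribution-free SQ algorithm learns to error $\eps$ in time $\poly(n,1/\eps)$ with tolerance $1/\poly(n,1/\eps)$, and that satisfies $\dc(\calC)\ge 2^{n-O(n/\sqrt{\log n})}$.
\end{theorem}

We do not know whether a polynomial time learner is compatible with dimension complexity $\Omega(2^n)$. Our last result identifies the function of $Q$ and $\tau$ that should replace $Q/\tau^2$.

\begin{theorem}\label{thm:tradeoff}
Let $n$, $Q$ and $1/\tau$ exceed a suitable absolute constant. Among classes over $\bits^n$ that can be learned deterministically to error $0.01$ with $Q$ queries of tolerance $\tau$, the largest dimension complexity is $2^{\Theta(\min\{n,\,Q\log(1/\tau)\})}$. The same holds for randomized learners when $Q\log(1/\tau)\ge\log n$.
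\end{theorem}

Several other separations are known. Sherstov \cite{Sherstov} gave strong ones for learners that know the marginal. Such knowledge can reduce SQ complexity exponentially \cite{Feldman}. Mausberg \cite{Mausberg} gave a distribution-free separation that also covers variants of dimension complexity; we know this work through its description in \cite{CLW}. It builds on the point--line incidence matrices of Hatami, Hatami, Pires, Tao, and Zhao \cite{HHPTZ}, which have sign rank $\widetilde\Theta(N^{1/3})$ on $N$ points. We use the same matrices for Theorem~\ref{thm:tradeoff}, where our contribution is the dependence on $\tau$. For gradient-based training of neural networks, superpolynomial separations were proved by Barzilai \cite{Barzilai} and by Chen, Liang, and Wang \cite{CLW}.

The idea behind Theorems~\ref{thm:main} and~\ref{thm:explicit} is to make the positive examples reveal the name of the target. We encode names by a Reed--Solomon code and inputs by an extractor. A concept may be positive only on inputs whose encoding has \emph{less than average} agreement with its name. If the positive examples are concentrated on a few points, the learner lists them. Otherwise their symbols are nearly uniform, and the few symbols that appear too rarely suffice to decode the name. The restriction affects only a small fraction of the inputs, and all other labels are ours to choose.

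Placing random labels on a structured graph without large bicliques is the method of \cite{HHPTZ}. The difference here is that the graph has density $1-o(1)$. Graphs without bicliques that are defined by disjointness were studied by Katz \cite{Katz}, and the view of extractors as codes is developed in \cite{TZ,GUV}.

\medskip
\textbf{Statement on AI Usage.} The results and the text of this note were produced by an AI model.

\section{Preliminaries}
\paragraph{Conventions.}
Throughout, $X=\bits^n$, $N=2^n$, and $n$ is sufficiently large. Boolean functions take values in $\bits$, random variables are usually set in bold, and $\log$ has base two. We take $\sign(0)=0$. Treating zero as positive would change $\dc$ by at most one.

A map $\Phi:X\to\R^r$ with $r\le N$ is \emph{generic} if any $r$ of the vectors $\Phi(x)$ are linearly independent. Any finite set of strict inequalities $f(x)\langle w,\Phi(x)\rangle>0$ survives a small perturbation of $\Phi$. It therefore suffices to prove our lower bounds for generic maps.

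\subsection{The Statistical Query Model}\label{sec:sq}
In Kearns's model \cite{Kearns}, a target $f\in\calC$ and a distribution $\calD$ on $X$ are both hidden from the learner. A query of tolerance $\tau$ is a function $\phi:X\times\bits\to[-1,1]$. It is answered by an adversarially chosen number within $\tau$ of $\E_{\bx\sim\calD}[\phi(\bx,f(\bx))]$. An algorithm learns $\calC$ to error $\eps$ if, for all $f$, $\calD$ and valid answers, it outputs with probability at least $0.99$ a Boolean function $\hat f$ with $\Pr_{\bx\sim\calD}[\hat f(\bx)\ne f(\bx)]\le\eps$.

A \emph{$(Q,\tau)$-learner} learns to error $0.01$ using at most $Q$ queries of tolerance at least $\tau$. We always assume $\tau\le1/2$. The learner is \emph{efficient} if $Q$ and $1/\tau$ are at most $\poly(n)$.

\subsection{Extractors and List Decoding}
We need a strong extractor with seed length $O(\log(n/\xi))$, where $\xi$ is the error. In the statement below, $E_j(x)$ is its output on input $x$ and seed $j$. We have used that a strong extractor remains one when its seed is padded or its output is truncated.

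\begin{theorem}[Guruswami--Umans--Vadhan \cite{GUV}]\label{thm:ext}
There is an absolute constant $C_0\ge1$ with the following property. Let $\xi\in(0,1/2)$, let $k\ge(n/\xi)^{C_0}$ and $q\ge2$ be powers of two, and put $\Sigma=\{0,1\}^{\log q}$ and $K=(qn/\xi)^{C_0}$. There is a map $E:X\to\Sigma^k$, computable in time $\poly(n,k,q)$, such that if $\bx$ takes no value with probability more than $1/K$, and $\bj\in[k]$ is uniform and independent of $\bx$, then $(\bj,E_{\bj}(\bx))$ is within total variation distance $\xi$ of uniform on $[k]\times\Sigma$.
\end{theorem}

\begin{theorem}[Guruswami--Sudan \cite{GS}]\label{thm:gs}
Given a finite field $\F$, an integer $d\ge2$ and a set $T\subseteq\F^2$, one can list, deterministically in time $\poly(d,|\F|)$, all polynomials of degree less than $d$ whose graph contains more than $\sqrt{d|T|}$ points of $T$.
\end{theorem}

\section{The Construction}\label{sec:construction}
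The construction has two parameters: an integer $d\ge2$, and an integer power of two $\lambda$, which may be smaller than one. Put
\[ \delta=\min\{\lambda,1/\lambda\},\qquad \xi=\frac{\delta^4}{64d}. \]
Let $k$ be the least power of two that is at least $(n/\xi)^{C_0}$, and let $q=k/\lambda$. Note that $k,q\ge64nd$. Take $\Sigma$, $K$ and $E$ from Theorem~\ref{thm:ext}. Each of $k,q,K$ is at most $\poly(n,d,1/\delta)$.

Let $\F$ be the field of size $\max\{k,q\}\le k/\delta$. Fix distinct $\alpha_1,\dots,\alpha_k\in\F$, and let $\pi:\F\to\Sigma$ keep the first $\log q$ bits. Let $\calH$ be the set of polynomials over $\F$ of degree less than $d$. For $h\in\calH$, write $h_j=\pi(h(\alpha_j))$ and define
\[ \agr(h,x)=|\{j\in[k]:h_j=E_j(x)\}|,\qquad S_h=\{x\in X:\agr(h,x)<\lambda\}. \]
For each $x$, the mean of $\agr(\bh,x)$ over a uniform $\bh\in\calH$ is $k/q=\lambda$. Given any Boolean functions $(g_h)_{h\in\calH}$, our class is $\calC=\{f_h:h\in\calH\}$, where
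\[ f_h(x)=\begin{cases} g_h(x)&\text{if }x\in S_h,\\ -1&\text{otherwise.}\end{cases} \]

To state the result, let $\acc_\Phi(f)=\max_w\Pr_{\bx}[\sign\langle w,\Phi(\bx)\rangle=f(\bx)]$, where $\bx$ is uniform on $X$.

\begin{theorem}\label{thm:formal}
Let $d=5n$ and $\lambda\le1/4$. There is a choice of the functions $g_h$ for which

$(i)$ $\dc(\calC)\ge(\frac12-\lambda)N$;

$(ii)$ every $\Phi:X\to\R^r$ satisfies $\E_{\bh\sim\calH}[\acc_\Phi(f_{\bh})]\le\frac12+\lambda+O(\sqrt{r/N})$;

$(iii)$ $\calC$ can be learned to error $\eps$ with $\poly(n,1/\lambda,1/\eps)$ queries of tolerance $1/\poly(n,1/\lambda,1/\eps)$.
\end{theorem}

Taking $\lambda$ to be the largest power of two below $n^{-c}$ gives the first half of Theorem~\ref{thm:main}. Part $(ii)$ extends by averaging to random feature maps, as considered in \cite{KMS}. The term $\sqrt{r/N}$ is necessary, since $r$ random sign vectors supported on disjoint blocks of about equal size achieve an advantage of this order for every target.

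\subsection{Dimension Complexity Lower Bound}
We choose the $g_h$ at random and count sign patterns, following Alon, Frankl, and R\"odl \cite{AFR}.

\begin{theorem}[Warren \cite{Warren}]\label{thm:warren}
For $t\ge v$, any $t$ real polynomials of degree at most $D$ in $v$ variables attain at most $(4eDt/v)^v$ sign patterns in $\bits^t$.
\end{theorem}

Let $\Half(\Phi)$ be the set of Boolean functions of the form $\sign\langle w,\Phi(\cdot)\rangle$. For generic $\Phi:X\to\R^r$ we use two classical facts. First, $\Half(\Phi)$ induces at most $2\sum_{i<r}\binom{|S|-1}{i}$ labelings of a set $S$ \cite{Cover}. This is at most half of all labelings when $|S|\ge2r$. Second, $\Half(\Phi)$ has VC dimension $r$, so Dudley's bound on Rademacher averages \cite[Section 8.3]{Vershynin} gives
\begin{equation}\label{eq:rad}
\E_{\bg}[\acc_\Phi(\bg)]\le\tfrac12+O(\sqrt{r/N})
\end{equation}
for a uniformly random Boolean function $\bg$. We also need the usual count of order types \cite{GP}, whose short proof we recall.

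\begin{lemma}\label{lem:count}
As $r$ ranges over $[N]$ and $\Phi$ over generic maps into $\R^r$, the set $\Half(\Phi)$ takes $2^{O(N^3)}$ values.
\end{lemma}

\begin{proof}
We have $f\notin\Half(\Phi)$ exactly when $0$ is in the convex hull of the vectors $f(x)\Phi(x)$. By Carath\'eodory's theorem and genericity, this holds exactly when, for some $r+1$ of these vectors, the unique linear dependency among them has all coefficients of one sign. By Cramer's rule, $\Half(\Phi)$ is therefore determined by the signs of the $r\times r$ minors of $\Phi$. These are at most $2^N$ polynomials of degree at most $N$ in at most $N^2$ variables, so Theorem~\ref{thm:warren} gives the bound.
\end{proof}

\begin{claim}
Let $d=5n$ and $\lambda\le1/4$. If the $g_h$ are independent and uniformly random, then $(i)$ and $(ii)$ of Theorem~\ref{thm:formal} hold with probability $1-o(1)$.
\end{claim}

\begin{proof}
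If $x\notin S_h$ then $\agr(h,x)\ge1$. Markov's inequality thus gives
\begin{equation}\label{eq:dense}
\E_{\bh}|X\setminus S_{\bh}|\le\lambda N.
\end{equation}
Hence $|S_h|\ge(1-2\lambda)N$ for at least half of the $|\calH|\ge N^5$ polynomials $h$. Put $r=\lfloor(\frac12-\lambda)N\rfloor$ and fix a generic $\Phi:X\to\R^r$. For each of these $h$ we have $|S_h|\ge2r$, so $f_h\in\Half(\Phi)$ with probability at most $1/2$. The events are independent. Thus $\calC\subseteq\Half(\Phi)$ with probability at most $2^{-N^5/2}$, and a union bound using Lemma~\ref{lem:count} proves $(i)$.

For $(ii)$, we may assume that $r\le N$ and $\Phi$ is generic. Then $\acc_\Phi(f)$ is the largest agreement of $f$ with a member of $\Half(\Phi)$. By Hoeffding's inequality, the average of $\acc_\Phi(g_h)$ over $h\in\calH$ exceeds its expectation by $N^{-1/2}$ with probability at most $e^{-2N^4}$. By Lemma~\ref{lem:count}, with probability $1-o(1)$ this happens for no $\Phi$. Since $\acc_\Phi(f_h)\le\acc_\Phi(g_h)+|X\setminus S_h|/N$, part $(ii)$ follows from \eqref{eq:rad} and \eqref{eq:dense}.
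\end{proof}

\subsection{Statistical Query Upper Bound}
The next claim proves Theorem~\ref{thm:formal}$(iii)$. It holds for all parameters and all choices of the $g_h$.

\begin{claim}\label{claim:learn}
A deterministic algorithm learns $\calC$ to error $\eps$ with number of queries and inverse tolerance at most $\poly(n,d,1/\delta,1/\eps)$. If $(h,x)\mapsto g_h(x)$ is computable in polynomial time, a bound of the same form holds for its running time and for the time to evaluate its queries and hypothesis.
\end{claim}

\begin{proof}
Let $f=f_h$ be the target, and call $\Pr_{\bx\sim\calD}[\bx\in U,\ f(\bx)=1]$ the \emph{positive mass} of a set $U\subseteq X$. The algorithm has three steps.

\emph{Step 1: heavy points.} Put $\beta=\eps/(2K)$. Starting from the empty prefix, extend each surviving prefix by one bit in both ways. Estimate the positive mass of the resulting subcubes with tolerance $\beta/4$, and keep those whose estimate is at least $3\beta/4$. Survivors have positive mass at least $\beta/2$, so there are at most $2/\beta$ of each length. After $n$ rounds we have a set $A\subseteq f^{-1}(1)$ that contains every point of positive mass at least $\beta$.

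\emph{Step 2: rare symbols.} Let $p$ be the positive mass of $X\setminus A$, and let $p_{j,a}$ be that of $\{x\notin A:E_j(x)=a\}$. For each $(j,a)\in[k]\times\Sigma$, use one query of tolerance $\eps\delta/(32q)$ to estimate
\[ p_{j,a}-\left(1-\frac{3\delta}{8}\right)\frac pq. \]
Let $T_0$ be the set of pairs whose estimate is at most zero. Apply Theorem~\ref{thm:gs} to the set $T=\{(\alpha_j,y):(j,\pi(y))\in T_0\}$.

\emph{Step 3: selection.} The candidates are the function that is positive exactly on $A$, and the functions $f_{h'}$ for $h'$ in the decoded list. Estimate their errors with tolerance $\eps/4$ and output the best.

The resource bounds are immediate. It remains to show that some candidate has error at most $\eps/2$. The first candidate has error $p$, so we assume $p>\eps/2$ and show that $h$ is in the list. The tolerance in Step 2 is now less than $\delta p/(16q)$, so
\begin{equation}\label{eq:T}
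\frac{p_{j,a}}{p}\le\frac{1-\delta/4}{q}\quad\text{for }(j,a)\in T_0,\qquad
\frac{p_{j,a}}{p}\ge\frac{1-\delta/2}{q}\quad\text{for }(j,a)\notin T_0.
\end{equation}

Draw $\bx$ from $\calD$ conditioned on $f(\bx)=1$ and $\bx\notin A$. It takes no value with probability more than $\beta/p<1/K$. By \eqref{eq:T}, the pair $(\bj,E_{\bj}(\bx))$ lies in $T_0$ with probability at most $(1-\delta/4)|T_0|/(kq)$. Theorem~\ref{thm:ext} then gives $|T_0|\le4\xi kq/\delta$, and hence
\[ |T|=\frac{|T_0|\,|\F|}{q}\le\frac{4\xi k^2}{\delta^2}=\frac{\delta^2k^2}{16d}. \]

On the other hand, $\bx$ always lies in $S_h$. Since $\agr(h,\bx)$ is an integer below $\lambda$, it is at most $(1-\delta)\lambda$. Let $t$ be the number of $j$ with $(j,h_j)\in T_0$. By \eqref{eq:T},
\[ (k-t)\,\frac{1-\delta/2}{q}\le\sum_{j=1}^k\frac{p_{j,h_j}}{p}=\E[\agr(h,\bx)]\le(1-\delta)\frac kq. \]
Thus $t\ge\delta k/2>\sqrt{d|T|}$. The graph of $h$ contains $t$ points of $T$, so $h$ is in the list.
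\end{proof}

\subsection{Optimality}
We now prove the second half of Theorem~\ref{thm:main}. In this subsection, $\calC$ is any class with a $(Q,\tau)$-learner, and $L=\lceil8(Q+1)/\tau^2\rceil$. The first step is a variant of the SQ lower bound of Blum et al.\ \cite{BFJKMR}.

\begin{lemma}\label{lem:pair}
For every random $\bff\in\calC$ and every set $Y\subseteq X$ of $L$ points, there are distinct $x,x'\in Y$ with $|\E[\bff(x)\bff(x')]|\ge1/L$. Moreover, $|\calC|\le(N+1)^L$.
\end{lemma}

\begin{proof}
If there is no such pair, the matrix $(\E[\bff(x)\bff(x')])_{x,x'\in Y}$ has spectral norm at most $2$. Let $\calD$ be uniform on $Y$. Then every $b:X\to[-1,1]$ satisfies $\E_{\bff}[(\E_{\calD}[b\bff])^2]\le2/L$.

Write each query as $\phi(x,y)=a(x)+yb(x)$, where $|b|\le1$. Fix the learner's coins and answer every query with $\E_{\calD}[a]$. This determines at most $Q$ functions $b$ and a hypothesis, none of which depends on $\bff$. With probability at least $1-2(Q+1)/(L\tau^2)\ge3/4$, all of them have correlation at most $\tau$ in absolute value with $\bff$. In that event the answers are valid and the hypothesis has error at least $1/4$. Averaging over the coins contradicts the learner's guarantee.

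In particular, $\calC$ shatters no set of $L$ points, and the Sauer--Shelah lemma bounds $|\calC|$.
\end{proof}

Next we order the points so that every concept changes sign rarely. We use Welzl's reweighting method \cite{Welzl}, which was applied to sign rank by Alon, Moran, and Yehudayoff \cite{AMY}.

\begin{claim}\label{claim:upper}
$\dc(\calC)\le\left(\frac12-\frac1{4L}\right)N+O(L^2n)$.
\end{claim}

\begin{proof}
We build a path through $X$ whose edges carry signs. An edge $xx'$ with sign $s$ \emph{cuts} $f$ if $f(x)f(x')\ne s$. Let $\cut(f)$ be the number of edges added so far that cut $f$, and put $\theta=2/L$.

Begin with $N$ one-point paths. While at least $L$ paths remain, choose one endpoint from each of $L$ paths. Apply Lemma~\ref{lem:pair} to these points, with $\Pr[\bff=f]$ proportional to $e^{\theta\cut(f)}$. This gives a signed edge that joins two paths and cuts $\bff$ with probability at most $\frac12-\frac1{2L}$. By Hoeffding's lemma, adding it multiplies $\sum_f e^{\theta\cut(f)}$ by at most
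\[ \exp\left(\theta\left(\frac12-\frac1{2L}\right)+\frac{\theta^2}{8}\right)=\exp\left(\theta\left(\frac12-\frac1{4L}\right)\right). \]
When fewer than $L$ paths remain, join them arbitrarily. At the end,
\[ t:=\max_{f\in\calC}\cut(f)\le\left(\frac12-\frac1{4L}\right)N+\frac L2\ln|\calC|+L. \]

Let $x_1,\dots,x_N$ be the path. Choose $\sigma_i\in\bits$ so that $\sigma_i\sigma_{i+1}$ is the sign of its $i$th edge. For each $f\in\calC$, the sequence $\sigma_if(x_i)$ changes sign at most $t$ times, so it is the sign of a polynomial in $i$ of degree at most $t$. The features $\Phi(x_i)=\sigma_i(1,i,\dots,i^t)$ show that $\dc(\calC)\le t+1$. Finally, $\ln|\calC|=O(Ln)$ by Lemma~\ref{lem:pair}.
\end{proof}

For an efficient learner $L\le\poly(n)$, so Theorem~\ref{thm:main} is proved.

\section{An Explicit Class}
To prove Theorem~\ref{thm:explicit}, we use the construction of Section~\ref{sec:construction} with a large value of $\lambda$. Put
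\[ m=2\lceil\sqrt{\log n}\,\rceil,\qquad \ell=n^2,\qquad d=2\ell, \]
and let $\lambda=\Theta(n/\sqrt{\log n})$ be the least power of two that is at least $2nm/\log n$. Identify $X$ with $\F_{2^n}$, which can be constructed deterministically in polynomial time \cite{Shoup}. Given $h\in\calH$, take the first $nm$ bits of its coefficients of degree at least $\ell$, and read them as a polynomial $P_h$ over $\F_{2^n}$ of degree less than $m$. Define
\[ g_h(x)=(-1)^{\operatorname{Tr}(P_h(x))}, \]
where $\operatorname{Tr}$ is the trace to $\F_2$.

Claim~\ref{claim:learn} gives the learner, so only the lower bound remains. For a uniform $\bh\in\calH$, the signs $g_{\bh}(x)$ are uniform and $m$-wise independent. Conditioned on the coefficients of degree at least $\ell$, which fix $g_{\bh}$, the symbols $\bh_1,\dots,\bh_k$ are uniform and $\ell$-wise independent.

\subsection{A Smooth Witness}
As in the work of Razborov and Sherstov \cite{RS}, we look for real functions that agree in sign with the concepts, stay away from zero, and are nearly uncorrelated across inputs. We begin in one variable.

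\begin{lemma}\label{lem:B}
Let $\bc\sim\operatorname{Bin}(k,1/q)$. There is a function $B:\{0,\dots,k\}\to\R$ such that $|B|\le e^{4\lambda}+1$, $B(c)=-1$ for all $c\ge\lambda$, and $\E[B(\bc)p(\bc)]=0$ for every polynomial $p$ of degree less than $\lambda$.
\end{lemma}

\begin{proof}
For such $p$, Newton's interpolation formula reads
\[ p(c)=\sum_{i<\lambda}\binom ci\sum_{t\le i}(-1)^{i-t}\binom it p(t). \]
Also $\E\binom{\bc}{i}=\binom ki q^{-i}\le\lambda^i/i!$. Hence $\E[p(\bc)]=\sum_{t<\lambda}a_tp(t)$, where the $a_t$ do not depend on $p$ and $\sum_t|a_t|\le e^{2\lambda}$. The probabilities $\Pr[\bc=t]$ are nondecreasing on $0\le t\le\lambda$, so in this range they are at least $(1-1/q)^k\ge e^{-2\lambda}$. Set $B(t)=a_t/\Pr[\bc=t]-1$ for $t<\lambda$, and $B(t)=-1$ otherwise.
\end{proof}

Our witness is
\[ \Psi_h(x)=B(\agr(h,x))+(e^{4\lambda}+2)\,g_h(x)\,\mathbf 1[\agr(h,x)<\lambda]. \]
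Checking the cases $x\in S_h$ and $x\notin S_h$ shows that
\begin{equation}\label{eq:smooth}
1\le f_h(x)\Psi_h(x)\le e^{5\lambda}\qquad\text{for all }h\text{ and }x.
\end{equation}

We will restrict attention to inputs whose encodings are far apart. For each $x$, fewer than $K$ points $x'$ have $E_j(x')=E_j(x)$ for more than $(1/q+\xi)k$ indices $j$. Otherwise, the uniform distribution on these points would violate Theorem~\ref{thm:ext} on the test set $\{(j,E_j(x)):j\in[k]\}$. A greedy choice therefore gives a set $X'\subseteq X$ of size $N'\ge N/K$ in which the encodings of any two distinct points agree on at most $(1/q+\xi)k$ indices.

To pass from limited to full independence, we use inclusion--exclusion in the manner of Even et al.\ \cite{EGLNV}. For $y\in(\Sigma\cup\{\bot\})^k$, write $\supp y=\{j:y_j\ne\bot\}$.

\begin{lemma}\label{lem:fool}
Let $\bY,\bY'\in(\Sigma\cup\{\bot\})^k$ have the same marginal on every $\ell$ coordinates. Suppose that the coordinates of $\bY$ are independent, that $\Pr[\bY_j\ne\bot]\le\rho$ for all $j$, and that $\ell\ge22k\rho$. Then $\sum_y|\Pr[\bY=y]-\Pr[\bY'=y]|\le2^{-\ell}$.
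\end{lemma}

\begin{proof}
Let $Z=\sum_{|V|=\ell}\Pr[V\subseteq\supp\bY]\le(ek\rho/\ell)^\ell$. The strings $y$ with $|\supp y|\ge\ell$ have total probability at most $Z$ under either distribution. If $S=\supp y$ has size less than $\ell$, expand
\[ \Pr[\bY=y]=\sum_{U\subseteq[k]\setminus S}(-1)^{|U|}\Pr[\bY_S=y_S,\ U\subseteq\supp\bY], \]
and likewise for $\bY'$. The terms with $|U|\le\ell-|S|$ are the same in both expansions. By the Bonferroni inequalities, the two probabilities differ by at most
\[ \sum_{U\subseteq[k]\setminus S,\ |U|=\ell-|S|}\Pr[\bY_S=y_S,\ U\subseteq\supp\bY]. \]
Summing over these $y$ gives at most $2^\ell Z$. The total is at most $(2^\ell+2)Z\le2\cdot4^{-\ell}\le2^{-\ell}$.
\end{proof}

\begin{claim}\label{claim:moments}
If $x_1,\dots,x_m\in X'$ and some point occurs exactly once in this list, then
\[ \left|\E_{\bh}\prod_{i=1}^m\Psi_{\bh}(x_i)\right|\le e^{5\lambda m}N^{-m/2}. \]
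\end{claim}

\begin{proof}
Say that $x_1$ occurs once. Condition on the coefficients of $\bh$ of degree at least $\ell$. The product is then determined by the string obtained from $(\bh_j)_j$ on replacing each $\bh_j\notin\{E_j(x_1),\dots,E_j(x_m)\}$ with $\bot$. Apply Lemma~\ref{lem:fool} with $\rho=m/q$, noting that $k\rho=m\lambda=O(n)$. At a cost of $e^{5\lambda m}2^{-\ell}$, we may replace $(\bh_j)_j$ with a uniform $\bz\in\Sigma^k$ that is independent of $\bg=g_{\bh}$. We work in this model from now on.

Let $\bc=|\{j:\bz_j=E_j(x_1)\}|$. The sign $\bg(x_1)$ is uniform and independent of $(\bz,\bg(x_2),\dots,\bg(x_m))$. Averaging over it replaces the first factor with $B(\bc)$. Let $\bW_j=\bz_j$ if $\bz_j\in\{E_j(x_2),\dots,E_j(x_m)\}$, and let $\bW_j=\bot$ otherwise. The other factors are functions of $\bg$ and $\bW$, so the expectation is at most
\begin{equation}\label{eq:cond}
e^{5\lambda(m-1)}\,\big\|\E[B(\bc)\mid\bW]\big\|_2
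\end{equation}
in absolute value.

The variables $\bchi_j=(q\cdot\mathbf 1[\bz_j=E_j(x_1)]-1)/\sqrt{q-1}$ are independent, with mean zero and variance one. By symmetry we can expand
\[ B(\bc)=\sum_{S\subseteq[k]}b_{|S|}\prod_{j\in S}\bchi_j. \]
The sum of $\prod_{j\in S}\bchi_j$ over all $S$ of size $s$ is a polynomial in $\bc$ of degree at most $s$. Lemma~\ref{lem:B} therefore gives $b_s=0$ for $s<\lambda$.

The variables $\E[\bchi_j\mid\bW_j]$ are also independent with mean zero. Let $v_j\le1$ be their variances and $\bar v$ the average of the $v_j$. If $E_j(x_1)\notin\{E_j(x_2),\dots,E_j(x_m)\}$, then $\Pr[\bz_j=E_j(x_1)\mid\bW_j]$ lies between $0$ and $1/(q-m)\le2/q$, so $v_j\le1/(q-1)$. By the choice of $X'$, this covers all but $m(1/q+\xi)k$ indices. Since $1/q$ and $\xi$ are at most $n^{-2}$,
\[ \bar v\le m\left(\frac1q+\xi\right)+\frac1{q-1}\le\frac1n. \]
Orthogonality and Maclaurin's inequality now give
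\[ \big\|\E[B(\bc)\mid\bW]\big\|_2^2=\sum_{s\ge\lambda}b_s^2\sum_{|S|=s}\prod_{j\in S}v_j\le\sum_{s\ge\lambda}b_s^2\binom ks\bar v^{\,s}\le n^{-\lambda}\|B(\bc)\|_2^2\le N^{-2m}e^{10\lambda}. \]
Thus \eqref{eq:cond} is at most $e^{5\lambda m}N^{-m}$. The claim follows because $N^{-m}+2^{-\ell}\le N^{-m/2}$.
\end{proof}

\subsection{Dimension Complexity Lower Bound}
We use Forster's normalization. His spectral bound cannot exceed $\sqrt N$, so we replace it with an $m$th moment estimate.

\begin{theorem}[Forster \cite{Forster}]\label{thm:forster}
Let $\Phi(x)\in\R^r$, for $x\in X'$, be $N'\ge r$ vectors of which any $r$ are linearly independent. There is an invertible matrix $A$ such that the unit vectors $u_x=A\Phi(x)/\|A\Phi(x)\|_2$ satisfy $\sum_{x\in X'}u_xu_x^{\top}=(N'/r)I$.
\end{theorem}

\begin{claim}
$\dc(\calC)\ge2^{n-O(n/\sqrt{\log n})}$.
\end{claim}

\begin{proof}
Let $r=\dc(\calC)$. We may assume $r\le N'$, since $N'\ge N/\poly(n)$. Apply Theorem~\ref{thm:forster} to a generic feature map for $\calC$, restricted to $X'$. Put $\mu=r/N'$. The matrix $\Pi_{xy}=\mu\langle u_x,u_y\rangle$ is the orthogonal projection of $\R^{X'}$ onto $V=\{(\langle w,u_x\rangle)_x:w\in\R^r\}$. In particular,
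\begin{equation}\label{eq:proj}
\sum_y\Pi_{xy}^2=\Pi_{xx}=\mu,\qquad\sum_y|\Pi_{xy}|\le\sqrt{N\mu}.
\end{equation}

For each $h$, some $v\in V$ agrees in sign with $f_h$ on $X'$. Regard $\Psi_h$ as a vector in $\R^{X'}$. By \eqref{eq:smooth},
\[ \|v\|_1\le\langle\Psi_h,v\rangle=\langle\Pi\Psi_h,v\rangle\le\|\Pi\Psi_h\|_\infty\|v\|_1. \]
So $\|\Pi\Psi_h\|_\infty\ge1$ for every $h$. As $m$ is even,
\[ 1\le\sum_{x\in X'}\E_{\bh}\big[(\Pi\Psi_{\bh})(x)^m\big]=\sum_{x\in X'}\ \sum_{y_1,\dots,y_m\in X'}\Big(\prod_{i}\Pi_{xy_i}\Big)\E_{\bh}\prod_i\Psi_{\bh}(y_i). \]

Fix $x$. By Claim~\ref{claim:moments} and \eqref{eq:proj}, the tuples in which some point occurs exactly once contribute at most $e^{5\lambda m}\mu^{m/2}$. Group the other tuples by the partition of $[m]$ that records which entries are equal. There are at most $m^m$ partitions, and all their blocks have size at least two. Since $\sum_y|\Pi_{xy}|^b\le\mu^{b/2}$ for $b\ge2$, each group contributes at most $e^{5\lambda m}\mu^{m/2}$. Altogether $1\le2Nm^me^{5\lambda m}\mu^{m/2}$, which rearranges to
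\[ r\ge N'\,(2N)^{-2/m}\,m^{-2}\,e^{-10\lambda}=2^{n-O(n/\sqrt{\log n})}.\qedhere \]
\end{proof}

This proves Theorem~\ref{thm:explicit}.

\section{Dependence on the Number of Queries and the Tolerance}
It remains to prove Theorem~\ref{thm:tradeoff}. The upper bound is the standard enumeration of the learner's possible outputs, followed by the minimax theorem.

\begin{claim}\label{claim:enum}
If $\calC$ has a $(Q,\tau)$-learner, then $\dc(\calC)\le O(nQ/\tau^2)\cdot\lceil1/\tau\rceil^Q$. If the learner is deterministic, then $\dc(\calC)\le\lceil1/\tau\rceil^Q$.
\end{claim}

\begin{proof}
Valid answers can always be taken from a fixed grid of $\lceil1/\tau\rceil$ values. The learner's coins thus determine a list $\bF$ of at most $\lceil1/\tau\rceil^Q$ possible hypotheses. For all $f\in\calC$ and all $\calD$,
\[ \E_{\bF}\ \max_{\hat f\in\bF}\ \E_{\calD}[f\hat f]\ge0.99\cdot0.98-0.01\ge0.9. \]
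Apply the minimax theorem to the finite game between points of $X$ and rules that select one hypothesis from each list. It gives functions $\psi_{f,F}$ in the convex hull of $F$ such that $\E_{\bF}[f(x)\psi_{f,\bF}(x)]\ge0.9$ for all $x$.

If the learner is deterministic, its single list is the required set of features. Otherwise draw $O(\log(N|\calC|))$ independent lists $\bF_i$. By Hoeffding's inequality and a union bound, with positive probability $f=\sign\sum_i\psi_{f,\bF_i}$ for all $f\in\calC$. Finally, $\log(N|\calC|)=O(nQ/\tau^2)$ by Lemma~\ref{lem:pair}.
\end{proof}

For the lower bound we use the class from \cite{HHPTZ}. Let $s\ge2$ satisfy $2s^3\le N$, and identify the grid $[s]\times[2s^2]$ with a subset of $X$. For each $(a,b)\in[s]\times[s^2]$ there is one concept. It has arbitrary fixed labels on the $s$ grid points of the line $v=au+b$, and it is $-1$ elsewhere. The choices of labels give $2^{s^4}$ different $s^3\times2s^3$ sign matrices. Apply Theorem~\ref{thm:warren} to $2s^6$ quadratics in $3s^3r$ variables, where $r\le s$. It shows that only $2^{O(s^3r\log s)}$ of these matrices have dimension complexity at most $r$. Hence some choice gives a class $\calC_s$ with $\dc(\calC_s)=\Omega(s/\log s)$.

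Our learner for $\calC_s$ gains $\Omega(\log(1/\tau))$ bits of precision with every $O(1)$ queries.

\begin{claim}\label{claim:lines}
If $\tau$ is below a suitable absolute constant, then $\calC_s$ has a deterministic $(Q,\tau)$-learner with $Q=O(1+\log s/\log(1/\tau))$.
\end{claim}

\begin{proof}
First estimate the probability of a positive label, and output $-1$ if the estimate is at most $0.009$. Otherwise this probability is at least $0.008$. Let $\calP$ be the distribution of the point $(u,v)$ conditioned on a positive label. It is supported on the target line. Suppose that an event $A$ has $\calP(A)\ge0.001$, and that $|\phi|\le M$ on the part of the support of $\calP$ inside $A$. Clip $\phi/M$ to $[-1,1]$ and take a ratio of two queries. This estimates $\E_{\calP}[\phi\mid A]$ to within $\kappa M$, where $\kappa$ is a fixed constant multiple of $\tau$.

\emph{Finding the scale.} We maintain an interval $I\subseteq[0,s]$ of length $w$ with $\calP(u\in I)\ge0.99$, starting from $[0,s]$. While $w\ge1$, find $t\in I$ within $\kappa w$ of $\E_{\calP}[u\mid u\in I]$. Put $J=[t-\sqrt\kappa\,w,\ t+\sqrt\kappa\,w]\cap[0,s]$, and estimate $\calP(u\notin J)$. If the estimate is at most $0.005$, replace $I$ with $J$. Otherwise stop, knowing that $\calP(u\notin J)\ge0.004$. There are two ways in which this loop can end.

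\emph{Case 1: $w<1$.} Then $I$ contains a single integer $u_0$, and $\calP$ gives mass at least $0.99$ to a single point $(u_0,v_0)$. Given $\hat v$ within $R$ of $v_0$, estimating $\E_{\calP}[v-\hat v\mid u=u_0]$ improves the accuracy to $\kappa R$. Start with $\hat v=0$ and $R=2s^2$, and repeat until $v_0$ is determined. Output the function that is positive only at $(u_0,v_0)$. Its error is at most $0.01$.

\emph{Case 2: $w\ge1$ and $\calP(u\notin J)\ge0.004$.} Put $z=(u-t)/w$ and write the target line as $v=\alpha+\beta z$. We maintain estimates $\hat\alpha,\hat\beta$ that are within $R$ of $\alpha,\beta$, starting with $\hat\alpha=\hat\beta=0$ and $R=2s^2$. On the support of $\calP$, the residual $\Delta=v-\hat\alpha-\hat\beta z$ equals $(\alpha-\hat\alpha)+(\beta-\hat\beta)z$.

For $u\in I$ we have $|z|\le1$, and so $|\Delta|\le2R$. Also $|\E_{\calP}[z\mid u\in I]|\le\kappa$. Adding an estimate of $\E_{\calP}[\Delta\mid u\in I]$ to $\hat\alpha$ therefore brings it within $3\kappa R$ of $\alpha$.

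Now recompute $\Delta$ with the new $\hat\alpha$. For $u\notin J$ we have $|z|\ge\sqrt\kappa$, so $\Delta/z$ is within $3\sqrt\kappa\,R$ of $\beta-\hat\beta$, and $|\Delta/z|\le2R$. Adding an estimate of $\E_{\calP}[\Delta/z\mid u\notin J]$ to $\hat\beta$ brings it within $5\sqrt\kappa\,R$ of $\beta$.

Replace $R$ with $5\sqrt\kappa\,R$ and repeat until $R<1/(4s)$. Since $|z|\le s$ on the grid, rounding $\hat\alpha+\hat\beta z$ then recovers the line, and with it the target.

Each round of each loop uses $O(1)$ queries and multiplies $w$ or $R$ by $O(\sqrt\tau)$. This gives the stated bound.
\end{proof}

Given $n$, $Q$ and $\tau$ as in Theorem~\ref{thm:tradeoff}, take $s=2^{\lfloor c\min\{n,\,Q\log(1/\tau)\}\rfloor}$ for a small absolute constant $c>0$. Then $2s^3\le N$, and Claim~\ref{claim:lines} gives a deterministic $(Q,\tau)$-learner for a class of dimension complexity $\Omega(s/\log s)$. Together with Claim~\ref{claim:enum} and the bound $\dc(\calC)\le2^n$, this proves Theorem~\ref{thm:tradeoff}.

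\begin{flushleft}
\begin{thebibliography}{HHP{\etalchar{+}}22}
\providecommand{\etalchar}[1]{$^{#1}$}
\small

\bibitem[AFR85]{AFR} N.~Alon, P.~Frankl, and V.~R\"odl. Geometrical realization of set systems and probabilistic communication complexity. In \emph{FOCS}, 1985.

\bibitem[AMY16]{AMY} N.~Alon, S.~Moran, and A.~Yehudayoff. Sign rank versus VC dimension. In \emph{COLT}, 2016.

\bibitem[Bar26]{Barzilai} D.~Barzilai. A distribution-free separation between learned and fixed features. arXiv:2610.25335, 2026.

\bibitem[BFJ+94]{BFJKMR} A.~Blum, M.~Furst, J.~Jackson, M.~Kearns, Y.~Mansour, and S.~Rudich. Weakly learning DNF and characterizing statistical query learning using Fourier analysis. In \emph{STOC}, 1994.

\bibitem[CLW26]{CLW} Z.~Chen, Y.~Liang, and X.~Wang. Distribution-free learning by ordinary SGD can require superpolynomial dimension in fixed features. arXiv:2612.26136, 2026.

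\bibitem[Cov65]{Cover} T.~M. Cover. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. \emph{IEEE Trans. Electronic Computers}, EC-14(3), 1965.

\bibitem[EGL+98]{EGLNV} G.~Even, O.~Goldreich, M.~Luby, N.~Nisan, and B.~Veli\v{c}kovi\'c. Efficient approximation of product distributions. \emph{Random Structures \& Algorithms}, 13(1), 1998.

\bibitem[Fel17]{Feldman} V.~Feldman. A general characterization of the statistical query complexity. In \emph{COLT}, 2017.

\bibitem[FKS26]{FKS} V.~Feldman, P.~Kamath, and N.~Srebro. Invited open problem: Is the power of deep learning over linear models inherently distribution dependent? In \emph{COLT}, PMLR 336:7117--7122, 2026.

\bibitem[For02]{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. Syst. Sci.}, 65(4), 2002.

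\bibitem[GP86]{GP} J.~E. Goodman and R.~Pollack. Upper bounds for configurations and polytopes in $\R^d$. \emph{Discrete Comput. Geom.}, 1, 1986.

\bibitem[GS99]{GS} V.~Guruswami and M.~Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Trans. Inform. Theory}, 45(6), 1999.

\bibitem[GUV09]{GUV} V.~Guruswami, C.~Umans, and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 56(4), 2009.

\bibitem[HHP+22]{HHPTZ} H.~Hatami, P.~Hatami, W.~Pires, R.~Tao, and R.~Zhao. Lower bound methods for sign-rank and their limitations. In \emph{APPROX/RANDOM}, 2022.

\bibitem[Kat12]{Katz} N.~H. Katz. On the CNF-complexity of bipartite graphs containing no $K_{2,2}$'s. arXiv:1206.6068, 2012.

\bibitem[Kea98]{Kearns} M.~Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM}, 45(6), 1998.

\bibitem[KMS20]{KMS} P.~Kamath, O.~Montasser, and N.~Srebro. Approximate is good enough: Probabilistic variants of dimensional and margin complexity. In \emph{COLT}, 2020.

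\bibitem[Mau26]{Mausberg} Mausberg. Distribution-independent SQ learning does not imply low dimension complexity. Manuscript, as cited in \cite{CLW}, 2026.

\bibitem[Pat26]{Patel} S.~Patel. A separation between distribution-free SQ learning and dimension complexity. arXiv:2609.19780, 2026.

\bibitem[RS10]{RS} A.~A. Razborov and A.~A. Sherstov. The sign-rank of $\mathrm{AC}^0$. \emph{SIAM J. Comput.}, 39(5), 2010.

\bibitem[She08]{Sherstov} A.~A. Sherstov. Communication complexity under product and nonproduct distributions. In \emph{CCC}, 2008.

\bibitem[Sho90]{Shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 54, 1990.

\bibitem[TZ04]{TZ} A.~Ta-Shma and D.~Zuckerman. Extractor codes. \emph{IEEE Trans. Inform. Theory}, 50(12), 2004.

\bibitem[Ver18]{Vershynin} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

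\bibitem[War68]{Warren} H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133, 1968.

\bibitem[Wel88]{Welzl} E.~Welzl. Partition trees for triangle counting and other range searching problems. In \emph{SoCG}, 1988.

\end{thebibliography}
\end{flushleft}

\end{document}
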